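\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem*{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{The Fourier--Mukai Support Dimension of Smooth Projective Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth complex projective variety has a derived autoequivalence whose kernel has full support if and only if its canonical class is numerically trivial, and that the Fourier--Mukai support dimension is a derived invariant. This solves a problem and proves a conjecture of Uehara in all dimensions. It also gives a characterization of the varieties with vanishing real first Chern class by their thick subcategories.
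\end{abstract}
\maketitle

\section*{Introduction}
An equivalence between the bounded derived categories $D(X)$ and $D(Y)$ of two smooth projective varieties is given by a kernel on $X\times Y$. The size of the support of this kernel measures how far the equivalence is from coming from a birational map. Uehara \cite{Uehara} made this into an invariant of $X$. The \emph{Fourier--Mukai support dimension} $N_X$ is the largest dimension of an irreducible component, dominating the first factor, of the support of the kernel of an autoequivalence of $D(X)$. If $n=\dim X$, then $n\leq N_X\leq 2n$.

Write $\equiv$ for numerical equivalence. The following properties of $N_X$ are established in \emph{op. cit.}
\begin{enumerate}
\item If $K_X$ or $-K_X$ is big, then $N_X=n$. This goes back to Kawamata \cite{Kawamata}.
\item If $N_X=2n$, then $K_X\equiv 0$.
\item The converse of (2) holds for abelian varieties, for curves and for surfaces.
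\item A surface has $N_X=3$ if and only if $K_X\not\equiv0$ and $X$ has a relatively minimal elliptic fibration.
\item For curves and surfaces, $N_X$ depends only on $D(X)$.
\end{enumerate}
Uehara asked whether the converse of (2) holds in every dimension \cite[Problem 4.5]{Uehara}. He also conjectured that (5) holds in every dimension, and that if $N_X=n$ then every equivalence $D(X)\to D(Y)$ is of \emph{$K$-equivalent type}, which means that it takes the skyscraper sheaf of a general point to a shifted skyscraper sheaf \cite[Conjecture 5.5]{Uehara}.

Let us review the known sources of kernels with large support. By the decomposition theorem \cite{Beauville}, a variety with $K_X\equiv 0$ has a finite \'etale cover which is a product of an abelian variety, of simply connected Calabi--Yau varieties, and of irreducible symplectic varieties. Each type of factor carries a kernel with full support. These come respectively from the Fourier transform of Mukai \cite{Mukai}, the spherical twists of Seidel and Thomas \cite{ST}, and the $\mathbb{P}$-twists of Huybrechts and Thomas \cite{HT}. None of these constructions applies to a general $X$ with $K_X\equiv0$, since $X$ need not be a product and $\OO_X$ need not be a spherical object or a $\mathbb P$-object.

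We shall therefore construct the kernel on the cover and descend it. Descent of equivalences was studied by Bridgeland and Maciocia \cite{BM} for canonical covers, and by Ploog \cite{Ploog} for arbitrary finite groups $G$. Ploog showed that an invariant kernel has an obstruction to descent in $H^2(G,\C^*)$. Our task is to find kernels which are invariant under an arbitrary covering group, and for which this obstruction vanishes. The result is the first part of the following theorem.

\begin{mainthm}
Let $X$ be a smooth complex projective variety of dimension $n$.
\begin{enumerate}
\item[(a)] $N_X=2n$ if and only if $K_X\equiv 0$.
\item[(b)] If $D(X)\simeq D(Y)$, then $N_X=N_Y$. If moreover $N_X=n$, then every equivalence $D(X)\to D(Y)$ is of $K$-equivalent type.
\end{enumerate}
\end{mainthm}

For (a), the point is that each of our kernels receives a morphism, unique up to a scalar, from the structure sheaf of an invariant subvariety. This removes the ambiguity which causes the obstruction. For (b), we show that supports of kernels can be composed as set-theoretic correspondences, with no cancellation, provided that a high power of an ample line bundle is inserted between the two functors.

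\begin{maincor}
$K_X\equiv 0$ if and only if the only thick subcategories of $D(X)$ which are stable under all autoequivalences are $0$ and $D(X)$.
\end{maincor}

Section \ref{supports} treats supports of kernels and contains the proof of (b). In section \ref{descent} we give a criterion for descent and check it for the three types of factors. Part (a) and the corollary are proved in section \ref{trivial}. There we also show that, when no symplectic factor of dimension at least four occurs, the kernel can be taken to be a vector bundle. In section \ref{nontrivial} we compute $N_X$ for a class of varieties with $K_X\not\equiv0$.

All varieties are irreducible and defined over $\C$, and points are closed points. Equivalences are exact and $\C$-linear, and functors between derived categories are derived. References to \cite{Uehara} follow the numbering of the arXiv version.

\section{Supports of Fourier--Mukai kernels}\label{supports}
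\subsection{Composition of supports}
Let $X$ and $Y$ be smooth projective varieties. An object $P\in D(X\times Y)$ defines a functor
$$\Phi_P=p_{2*}(P\otimes p_1^*(-)):D(X)\to D(Y).$$
We write $P_x=\Phi_P(\OO_x)$. This is the derived restriction of $P$ to $\{x\}\times Y$.

We regard a closed subset $\Gamma\subset X\times Y$ as a correspondence. Thus $\Gamma(x)\subset Y$ is its fibre over $x$, and $\Gamma^t\subset Y\times X$ is its transpose. For $\Gamma'\subset Y\times Z$ we put
$$\Gamma'\circ\Gamma=p_{13}\bigl(p_{12}^{-1}\Gamma\cap p_{23}^{-1}\Gamma'\bigr)\subset X\times Z.$$
A point lies in the support of a perfect complex exactly when the derived fibre of the complex at that point is nonzero. So if $\Gamma=\Supp P$, then $\Gamma(x)=\Supp P_x$.

We use the following standard facts, for which see \cite[Chapter 5]{Huybrechts}. By Orlov's theorem, an equivalence $\Phi:D(X)\to D(Y)$ has a kernel $P$, unique up to isomorphism. We write $\Gamma_\Phi=\Supp P$. The varieties $X$ and $Y$ have the same dimension $n$. The kernel of $\Phi^{-1}$ is the transpose of $P^\vee$, up to a shift and a line bundle, so that $\Gamma_{\Phi^{-1}}=\Gamma_\Phi^t$. Since $\Phi(\OO_x)\neq0$, all the fibres $\Gamma_\Phi(x)$ are nonempty.

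The support of the kernel of a composite may be much smaller than the composite of the supports, as one sees from $\Phi^{-1}\circ\Phi$. This can be corrected by a twist. For a line bundle $L$, we also write $L$ for the functor of tensoring with $L$.

\begin{lemma}\label{composition}
Let $\Phi:D(X)\to D(Y)$ and $\Psi:D(Y)\to D(Z)$ be equivalences, and let $L$ be an ample line bundle on $Y$. Then for all sufficiently large $k$,
$$\Gamma_{\Psi\circ L^k\circ\Phi}=\Gamma_\Psi\circ\Gamma_\Phi .$$
\end{lemma}
\begin{proof}
Let $P$ and $Q$ be the kernels of $\Phi$ and $\Psi$, and put $M=p_{12}^*P\otimes p_{23}^*Q$ on $X\times Y\times Z$. Taking derived fibres shows that
$$\Supp M=p_{12}^{-1}\Gamma_\Phi\cap p_{23}^{-1}\Gamma_\Psi .$$
The kernel of $\Psi\circ L^k\circ\Phi$ is $R_k=p_{13*}(M\otimes p_2^*L^k)$. Hence $\Supp R_k\subset p_{13}(\Supp M)$.

The line bundle $p_2^*L$ is ample relative to $p_{13}$, and $M$ has finitely many nonzero cohomology sheaves. So for large $k$, each of the sheaves
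$$M_{j,k}=\mathcal H^j(M)\otimes p_2^*L^k$$
has no higher direct images under $p_{13}$ and is relatively globally generated. By the first property, $\mathcal H^j(R_k)\simeq p_{13*}M_{j,k}$. By the second, the pull-back of this sheaf surjects onto $M_{j,k}$. Therefore $p_{13}(\Supp\mathcal H^j(M))\subset\Supp \mathcal H^j(R_k)$ for every $j$, which gives the other inclusion.
\end{proof}

\subsection{Derived invariance}
\begin{defn}
For an equivalence $\Phi:D(X)\to D(Y)$ we set
$$\delta(\Phi)=\min_{x\in X}\dim\Gamma_\Phi(x).$$
\end{defn}
A component $Z$ of $\Gamma_\Phi$ which dominates $X$ surjects onto $X$. All of its fibres over $X$ have dimension at least $\dim Z-n$, and the general fibre has exactly this dimension. So the minimum in the definition is attained at a general point, and $n+\delta(\Phi)$ is the largest dimension of a component of $\Gamma_\Phi$ dominating $X$. In particular
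$$N_X=n+\max\{\delta(\Psi)\mid \Psi\in\Aut D(X)\}.$$
The equivalences of $K$-equivalent type are those with $\delta(\Phi)=0$, and the autoequivalences of this type form a subgroup of $\Aut D(X)$ \cite[Remark 4.3 and \S4.1]{Uehara}.

The next lemma uses conjugates of ample line bundles by an equivalence. Such conjugates were used by Favero \cite{Favero} to study Fourier--Mukai partners.

\begin{lemma}\label{conjugate}
Let $\Phi:D(X)\to D(Y)$ be an equivalence, $\Psi$ an autoequivalence of $D(Y)$, and $L$ an ample line bundle on $Y$. For all sufficiently large $k$,
$$\delta(\Psi\circ L^k\circ\Phi)\geq\delta(\Psi)\qquad\text{and}\qquad
\delta(\Phi^{-1}\circ L^k\circ\Phi)\geq\delta(\Phi).$$
\end{lemma}
\begin{proof}
By lemma \ref{composition}, the two supports in question are $\Gamma_\Psi\circ\Gamma_\Phi$ and $\Gamma_\Phi^t\circ\Gamma_\Phi$. Choose a component $Z$ of $\Gamma_\Phi$ of dimension $n+\delta(\Phi)$ which surjects onto $X$. Given $x\in X$, choose $y\in Y$ with $(x,y)\in Z$.

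The fibre of $\Gamma_\Psi\circ\Gamma_\Phi$ over $x$ contains $\Gamma_\Psi(y)$, which has dimension at least $\delta(\Psi)$. The fibre of $\Gamma^t_\Phi\circ\Gamma_\Phi$ over $x$ contains the fibre of $Z\to Y$ over $y$. That fibre is nonempty, so its dimension is at least $\dim Z-\dim Y=\delta(\Phi)$. Note that $Z$ is not required to dominate $Y$.
\end{proof}

\begin{thm}\label{invariance}
If $D(X)\simeq D(Y)$, then
$$N_X=N_Y=n+\max_\Phi\delta(\Phi),$$
where $\Phi$ runs over the equivalences $D(X)\to D(Y)$. In particular, if $N_X=n$ then every such $\Phi$ is of $K$-equivalent type.
\end{thm}
\begin{proof}
The two inequalities of lemma \ref{conjugate} give
$$N_Y\leq n+\max_\Phi\delta(\Phi)\leq N_X .$$
Exchanging $X$ and $Y$ gives $N_X\leq N_Y$.
\end{proof}

\begin{cor}\label{index}
If $N_X>n$, the autoequivalences of $K$-equivalent type have infinite index in $\Aut D(X)$.
\end{cor}
\begin{proof}
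Choose an autoequivalence $\Phi$ with $\delta(\Phi)>0$, and an ample line bundle $L$. By lemma \ref{conjugate}, no large power of $\Phi^{-1}\circ L\circ\Phi$ is of $K$-equivalent type.
\end{proof}

\section{Descent of autoequivalences}\label{descent}
\subsection{Descent of objects}
The following lemma is a variant of the linearization argument of \cite{Ploog}. Its last hypothesis forces the obstruction class to vanish.

\begin{lemma}\label{objects}
Let $a:U\to V$ be a finite \'etale Galois cover of smooth projective varieties, with group $G$. Let $P\in D(U)$ satisfy $\End(P)=\C$ and $g^*P\simeq P$ for all $g\in G$. Suppose that $\dim\Hom(a^*N,P)=1$ for some $N\in D(V)$. Then $P\simeq a^*Q$ for some $Q\in D(V)$.
\end{lemma}
\begin{proof}
Choose isomorphisms $u_g:P\to g_*P$. Since $a\circ g=a$, we obtain automorphisms $t_g=a_*(u_g)$ of $a_*P$. Adjunction gives
$$\End(a_*P)=\Hom(a^*a_*P,P)=\bigoplus_{g\in G}\Hom(g^*P,P),$$
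and $t_g$ corresponds to the isomorphism $g^*P\to P$ adjoint to $u_g$. Thus the $t_g$ form a basis of $\End(a_*P)$.

Since $\End(P)=\C$, the composite $g_*(u_h)\circ u_g$ is a nonzero multiple of $u_{gh}$. So $t_ht_g$ is a nonzero multiple of $t_{gh}$. Each $t_g$ acts by a nonzero scalar on the line
$$\Hom(N,a_*P)=\Hom(a^*N,P).$$
Rescale $u_g$ so that this scalar is $1$. Then $t_ht_g=t_{gh}$ for all $g$ and $h$, and
$$e=\frac1{|G|}\sum_{g\in G}t_g$$
is an idempotent with $t_ge=e$ for all $g$.

Idempotents split in $D(V)$. Let $Q$ be the image of $e$. The object $a^*Q$ is a direct summand of $a^*a_*P\simeq P^{\oplus|G|}$. As $\End(P)=\C$, it is isomorphic to $P^{\oplus r}$ for some $r$. Finally
$$r=\dim\Hom(a^*Q,P)=\dim\Hom(Q,a_*P)=\dim\bigl(\End(a_*P)\,e\bigr)=1 .\qedhere$$
\end{proof}

\subsection{Descent of kernels}
\begin{defn}
Let a finite group $G$ act on a smooth projective variety $Y$, and diagonally on $Y\times Y$. An object $P\in D(Y\times Y)$ is an \emph{admissible kernel} if:
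\begin{enumerate}
\item $\Phi_P$ is an equivalence;
\item $(g\times g)^*P\simeq P$ for all $g\in G$;
\item there is a $G$-stable closed subvariety $Z\subset Y\times Y$ such that $\Ext^i(\OO_Z,P)$ is zero for $i<0$ and one-dimensional for $i=0$.
\end{enumerate}
\end{defn}
The action need not be free or faithful. The structure sheaf $\OO_\Delta$ of the diagonal is admissible, with $Z=\Delta$.

\begin{lemma}\label{products}
If $P$ and $P'$ are admissible kernels for actions of $G$ on $Y$ and $Y'$, then $P\boxtimes P'$ is admissible for the diagonal action on $Y\times Y'$.
\end{lemma}
\begin{proof}
An external product of kernels of equivalences is the kernel of an equivalence, the inverse being given by the external product of the inverse kernels. Condition (2) is clear. Condition (3) holds for $Z\times Z'$ by the K\"unneth formula.
\end{proof}

We shall use the criterion of Bondal--Orlov and Bridgeland \cite[Propositions 7.1 and 7.11]{Huybrechts}. For $R\in D(X\times X)$, it says that $\Phi_R$ is an equivalence provided that the following hold for all points $x,x'\in X$:
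\begin{itemize}
\item $\Hom(R_x,R_x)=\C$;
\item $\Ext^i(R_x,R_{x'})=0$ unless $x=x'$ and $0\leq i\leq\dim X$;
\item $R_x\otimes\omega_X\simeq R_x$.
\end{itemize}

\begin{prop}\label{kernels}
Suppose that $G$ acts freely on $Y$, with quotient $q:Y\to X$, and let $P$ be an admissible kernel. Then there is an $R\in D(X\times X)$ such that $\Phi_R$ is an equivalence and
$$\Phi_R\circ q_*\simeq q_*\circ\Phi_P,\qquad \Supp R=(q\times q)(\Supp P).$$
\end{prop}
\begin{proof}
Let $V=(Y\times Y)/G$, and consider the square
$$
\begin{CD}
Y\times Y @>a>> V\\
@V{\id\times q}VV @VV{b}V\\
Y\times X @>{q\times\id}>> X\times X .
\end{CD}
$$
It is cartesian, because both horizontal maps are $G$-torsors and the left vertical map is equivariant.

Composition with $P$ is an autoequivalence of $D(Y\times Y)$ which takes $\OO_\Delta$ to $P$. Hence $\End(P)=\C$. Also $\OO_Z=a^*\OO_{Z/G}$. By lemma \ref{objects}, we have $P\simeq a^*Q$ for some $Q\in D(V)$. Put $R=b_*Q$. Base change gives
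$$(q\times\id)^*R\simeq(\id\times q)_*P .$$
The two sides are the kernels of $\Phi_R\circ q_*$ and $q_*\circ\Phi_P$. Since $q$ is finite, flat and surjective, this isomorphism also gives the formula for $\Supp R$.

It remains to check the criterion. For $y\in Y$ we have $R_{q(y)}\simeq q_*P_y$, and condition (2) gives $g^*P_y\simeq P_{g^{-1}y}$. Therefore
\begin{align*}
\Ext^i(R_{q(y)},R_{q(y')})&\simeq\Ext^i(q^*q_*P_y,P_{y'})\\
&\simeq\bigoplus_{g\in G}\Ext^i(P_{gy},P_{y'})
\simeq\bigoplus_{g\in G}\Ext^i(\OO_{gy},\OO_{y'}).
\end{align*}
As the action is free, the first two conditions follow. Equivalences commute with Serre functors, so $P_y\otimes\omega_Y\simeq P_y$. Since $q^*\omega_X=\omega_Y$, the projection formula gives the third condition.
\end{proof}

\subsection{Abelian varieties}
The group $G$ may act on an abelian variety with a nontrivial translation part, and may preserve no principal polarization. For this reason we use a convolution operator.

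\begin{prop}\label{abelian}
Let a finite group $G$ act on an abelian variety $A$ by automorphisms of the underlying variety. Then there is an admissible kernel $P_A$ which is a shift of a vector bundle of positive rank on $A\times A$.
\end{prop}
\begin{proof}
Let $\mathcal F:D(A)\to D(\widehat A)$ be the Fourier transform defined by the Poincar\'e bundle. We use the following results of Mukai \cite[\S\S2--3]{Mukai}. The functor $\mathcal F$ is an equivalence, and it takes convolution to tensor product. For a group automorphism $\varphi$ of $A$ one has $\mathcal F\circ\varphi_*\simeq\widehat\varphi^*\circ\mathcal F$. If $M$ is an ample line bundle on $\widehat A$, then $\mathcal F^{-1}(M)$ is a shift of a vector bundle of rank $h^0(M)>0$.

Each $g\in G$ acts as a group automorphism $g_0$ followed by a translation. The $g_0$ form a finite group. Taking the tensor product of the pull-backs of any ample line bundle by the $\widehat g_0$, we obtain an ample $M$ with $\widehat g_0^*M\simeq M$ for all $g$. Put $E=\mathcal F^{-1}(M)$. Then $g_0^*E\simeq E$ for all $g$. Define
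$$P_A=s^*E,\qquad\text{where } s:A\times A\to A,\quad s(x,y)=y-x .$$

The functor $\Phi_{P_A}$ is convolution with $E$. It is therefore isomorphic to the equivalence $\mathcal F^{-1}\circ M\circ\mathcal F$. Condition (2) follows from the identity $s\circ(g\times g)=g_0\circ s$. The complex $R\Gamma(A,E)$ is the derived fibre of $\mathcal F(E)=M$ at the origin, so it is one-dimensional and lies in degree zero. Using the automorphism $(p_1,s)$ of $A\times A$, we get
$$R\Gamma(A\times A,P_A)\simeq R\Gamma(A,\OO_A)\otimes R\Gamma(A,E)\simeq R\Gamma(A,\OO_A).$$
Thus condition (3) holds with $Z=A\times A$.
\end{proof}

\subsection{Simply connected varieties}\label{twists}
By an \emph{irreducible factor} we mean a simply connected smooth projective variety $S$, of dimension $m\geq2$, which is either a Calabi--Yau variety with holonomy $SU(m)$ or an irreducible symplectic variety. Its canonical bundle is trivial. We attach to $S$ a kernel $T_S$, distinguishing two cases.

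Suppose first that $S$ is Calabi--Yau. We include K3 surfaces in this case. Then $H^*(S,\OO_S)=\C\oplus\C[-m]$, so $\OO_S$ is spherical. Put $C=\OO_{S\times S}$, and let $C\to\OO_\Delta$ be the restriction map.

Suppose next that $S$ is symplectic and $m\geq4$. Then $H^*(S,\OO_S)=\C[h]/(h^{m/2+1})$ with $h$ of degree two, so $\OO_S$ is a $\mathbb P^{m/2}$-object. Put
$$C=\Cone\bigl(p_1^*h-p_2^*h:\OO_{S\times S}[-2]\to\OO_{S\times S}\bigr).$$
The class $p_1^*h-p_2^*h$ vanishes on the diagonal, so the restriction map $\OO_{S\times S}\to\OO_\Delta$ factors through a map $C\to\OO_\Delta$. This map is unique because $H^1(S,\OO_S)=0$.

In both cases we set
$$T_S=\Cone(C\to\OO_\Delta).$$
The functor $\Phi_{T_S}$ is an equivalence. It is the spherical twist of \cite{ST} in the first case (see also \cite[Proposition 8.6]{Huybrechts}), and the $\mathbb P$-twist of \cite[Proposition 2.6]{HT} in the second.

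\begin{lemma}\label{twistlemma}
The kernel $T_S$ has the following properties.
\begin{enumerate}
\item $\Supp T_S=S\times S$.
\item If $\varphi:S\to S'$ is an isomorphism, then $(\varphi\times\varphi)^*T_{S'}\simeq T_S$.
\item $\Ext^i(\OO_\Delta,T_S)$ is zero for $i<0$ and one-dimensional for $i=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Away from the diagonal we have $T_S\simeq C[1]$, and $\mathcal H^0(C)=\OO_{S\times S}$ in both cases. Since the support is closed, (1) follows.

Part (2) is clear in the Calabi--Yau case. In the symplectic case, $\varphi^*h'$ is a nonzero multiple of $h$. Hence there is an isomorphism $(\varphi\times\varphi)^*C'\simeq C$ compatible with the maps from $\OO_{S\times S}$. By the uniqueness noted above, it is compatible with the maps to $\OO_\Delta$. So the cones are isomorphic.

For (3), duality gives
$$\Ext^i(\OO_\Delta,\OO_{S\times S})=H^{i-m}(S,\omega_S^{-1}),$$
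which is zero for $i\leq1$. The object $C$ is either $\OO_{S\times S}$ or an extension of $\OO_{S\times S}[-1]$ by $\OO_{S\times S}$. Thus $\Ext^i(\OO_\Delta,C)=0$ for $i\leq1$. It follows that $\Ext^i(\OO_\Delta,T_S)\simeq\Ext^i(\OO_\Delta,\OO_\Delta)$ for $i\leq0$.
\end{proof}

\begin{prop}\label{simplyconnected}
Let $S=S_1\times\dots\times S_r$ be a product of irreducible factors, and put $T_S=T_{S_1}\boxtimes\dots\boxtimes T_{S_r}$. Then $\Supp T_S=S\times S$, and $T_S$ is admissible for every action of a finite group on $S$.
\end{prop}
\begin{proof}
By the uniqueness of the decomposition of $S$, every automorphism of $S$ is given by a permutation $\sigma$ and isomorphisms $S_i\to S_{\sigma(i)}$; see \cite[\S3]{Beauville2}. So $T_S$ is invariant, by lemma \ref{twistlemma}(2). It is the kernel of an equivalence, being an external product of such kernels. The other two parts of lemma \ref{twistlemma} and the K\"unneth formula give the support, and condition (3) with $Z=\Delta$.
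\end{proof}
We allow $r=0$, in which case $S$ is a point and $T_S=\C$.

\section{Varieties with numerically trivial canonical class}\label{trivial}
Let $X$ be a smooth projective variety with $K_X\equiv0$, or equivalently with $c_1(X)=0$ in $H^2(X,\mathbb R)$. The decomposition theorem \cite[Th\'eor\`eme 2]{Beauville} says that $X$ has a finite \'etale cover $A\times S$, where $A$ is an abelian variety and $S$ is a product of irreducible factors. Either of these may be a point. We call such a cover \emph{split}. The variety $S$ depends only on $X$. We need the following well-known complement; compare \cite[\S3]{Beauville2}.

\begin{lemma}\label{split}
There is a split Galois cover $q:A\times S\to X$ to which every automorphism of $X$ lifts. Every automorphism of $A\times S$ is the product of an automorphism of the variety $A$ and an automorphism of $S$.
\end{lemma}
\begin{proof}
As $S$ is simply connected, a connected finite \'etale cover of a split cover is again split. The group $\pi_1(X)$ is finitely generated, so each of its subgroups of finite index contains a characteristic subgroup of finite index. This proves the first assertion.

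The projection $A\times S\to A$ is the Albanese map. So an automorphism has the form $(x,s)\mapsto(g(x),\varphi_x(s))$, where the $\varphi_x$ form a family of automorphisms of $S$ parametrized by $A$. Since $\omega_S$ is trivial and $H^1(S,\OO_S)=0$, Hodge symmetry and Serre duality show that $S$ has no nonzero vector fields. Hence $\Aut(S)$ is discrete and $\varphi_x$ does not depend on $x$.
\end{proof}

\begin{thm}\label{full}
If $K_X\equiv0$, there is an autoequivalence of $D(X)$ whose kernel has support $X\times X$.
\end{thm}
\begin{proof}
Take a cover $q:A\times S\to X$ as in lemma \ref{split}. Its Galois group $G$ acts on $A$ and on $S$, and its action on $A\times S$ is the diagonal one. By propositions \ref{abelian} and \ref{simplyconnected} and lemma \ref{products}, the kernel $P_A\boxtimes T_S$ is admissible and has full support. Now apply proposition \ref{kernels}.
\end{proof}

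Call a thick subcategory of $D(X)$ \emph{characteristic} if it is stable under all autoequivalences. The next result contains part (a) of the theorem of the introduction, and the corollary stated there.

\begin{cor}
For a smooth projective variety $X$ of dimension $n$, the following are equivalent:
\begin{enumerate}
\item $K_X\equiv0$;
\item $N_X=2n$;
\item the only characteristic subcategories of $D(X)$ are $0$ and $D(X)$.
\end{enumerate}
If they hold and $n>0$, then the subgroup of $\Aut D(X)$ generated by shifts, line bundles and automorphisms of $X$ has infinite index.
\end{cor}
\begin{proof}
Theorem \ref{full} shows that (1) implies (2).

Assume (2), and choose an autoequivalence $\Psi$ with $\Gamma_\Psi=X\times X$. Let $\mathcal T\neq0$ be characteristic. It is stable under tensoring with line bundles, and line bundles generate $D(X)$ as a thick subcategory. So $\mathcal T$ is a tensor ideal. By Thomason's classification \cite[Theorem 3.15]{Thomason}, a thick tensor ideal containing an object $E$ contains every object supported on $\Supp E$. Hence $\mathcal T$ contains some $\OO_x$. It then contains $\Psi(\OO_x)$, which has support $X$, and so $\mathcal T=D(X)$. This proves (3).

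Assume (3). Let $\mathcal T$ consist of the objects $E$ such that $K_X\cdot B=0$ for every irreducible curve $B\subset\Supp E$. This subcategory is thick and contains the skyscraper sheaves. We claim that it is characteristic. Let $\Psi$ be an autoequivalence and $E\in\mathcal T$. The support of $\Psi(E)$ is contained in $p_2(\Gamma_\Psi\cap p_1^{-1}\Supp E)$. So an irreducible curve $B\subset\Supp\Psi(E)$ is the image under $p_2$ of an irreducible curve $B'\subset\Gamma_\Psi$ with $p_1(B')\subset\Supp E$. On the normalization of each component of $\Gamma_\Psi$, the two pull-backs of some positive power of $\omega_X$ are isomorphic \cite[Lemma 6.9]{Huybrechts}. Therefore
$$p_2^*K_X\cdot B'=p_1^*K_X\cdot B'=0,$$
and $K_X\cdot B=0$. This proves the claim. By (3) we get $\OO_X\in\mathcal T$, which is (1).

Shifts, line bundles and automorphisms are of $K$-equivalent type, so the last assertion follows from corollary \ref{index}.
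\end{proof}

When no $\mathbb P$-twist is needed, theorem \ref{full} can be sharpened. The following applies in particular whenever $K_X\equiv0$ and $\dim X\leq3$.

\begin{thm}\label{bundle}
Suppose that $K_X\equiv0$, and that a split cover of $X$ has no irreducible symplectic factor of dimension at least four. Then $D(X)$ has an autoequivalence whose kernel is a vector bundle on $X\times X$.
\end{thm}
\begin{proof}
We begin with a single Calabi--Yau factor $S_i$ and an ample line bundle $L_i$ on it. Here the twists produce the syzygies of the usual resolution of the diagonal. Let $\mathcal K$ be a coherent sheaf on $S_i\times S_i$, flat over the first factor, and put $\mathcal M=\mathcal K\otimes p_2^*L_i^k$. The kernel of $\Phi_{T_{S_i}}\circ L_i^k\circ\Phi_{\mathcal K}$ is the cone of the evaluation map $p_1^*p_{1*}\mathcal M\to\mathcal M$. For large $k$, the complex $p_{1*}\mathcal M$ is a vector bundle in degree zero and the evaluation map is surjective. The cone is then $\mathcal K'[1]$, where $\mathcal K'$ is defined by the exact sequence
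$$0\to\mathcal K'\to p_1^*p_{1*}\mathcal M\to\mathcal M\to0 .$$
The sheaf $\mathcal K'$ is again flat over the first factor. If the stalks of $\mathcal K$ have projective dimension at most $d$, those of $\mathcal K'$ have projective dimension at most $\max(d-1,0)$. So if we start from $\OO_\Delta$ and repeat this step at least $\dim S_i$ times, we reach a vector bundle.

Now take $q:A\times S\to X$ as in lemma \ref{split}, with $S=S_1\times\dots\times S_r$. Let $L$ be ample on $X$. Since $H^1(S_i,\OO_{S_i})=0$, we have $q^*L=L_A\boxtimes L_1\boxtimes\dots\boxtimes L_r$, with all the factors ample. The kernels $P_A\boxtimes\OO_{\Delta_S}$ and $\OO_{\Delta_A}\boxtimes T_S$ are admissible. Let $\Psi_A$ and $\Psi_S$ be the autoequivalences of $D(X)$ obtained from them by proposition \ref{kernels}. With $n=\dim X$, put
$$\Psi=\Psi_A\circ(\Psi_S\circ L^{k_n})\circ\dots\circ(\Psi_S\circ L^{k_1}).$$
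Here $k_1,\dots,k_n$ are chosen in turn, each large enough for the corresponding step on all the $S_i$.

Each functor in this composite is intertwined by $q_*$ with a functor on $D(A\times S)$ which acts factor by factor. So for $y\in A\times S$, the object $\Psi(\OO_{q(y)})$ is, up to a shift independent of $y$, the direct image under $q$ of an external product of vector bundles. As $q$ is finite and flat, it is a shifted vector bundle. The derived fibres of the kernel of $\Psi$ are thus all concentrated in one and the same degree. Hence this kernel is a shift of a vector bundle, and a shift of $\Psi$ has the required property.
\end{proof}

\section{Varieties with numerically non-trivial canonical class}\label{nontrivial}
The descent argument of section \ref{descent} places no condition on the canonical class, so it also applies when the cover has a further factor.

\begin{thm}
Let $F$ and $W$ be smooth projective varieties with $K_F\equiv0$. Let a finite group $G$ act on both, in such a way that the diagonal action is free, and put $X=(F\times W)/G$. Then
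$$N_X\geq\dim X+\dim F .$$
Equality holds if $K_W$ or $-K_W$ is big.
\end{thm}
\begin{proof}
Choose a cover $A\times S\to F$ as in lemma \ref{split}. Let $\widetilde G$ be the finite group of pairs $(\widetilde g,g)$, where $g\in G$ and $\widetilde g$ is a lift to $A\times S$ of the action of $g$ on $F$. This group acts diagonally and freely on $A\times S\times W$, with quotient $X$. The kernel $P_A\boxtimes T_S\boxtimes\OO_{\Delta_W}$ is admissible, and every fibre of its support has dimension $\dim F$. By proposition \ref{kernels}, it gives an autoequivalence $\Psi$ of $D(X)$ with $\delta(\Psi)=\dim F$.

For the other inequality we use \cite[Lemma 3.3]{Uehara}: if $V\subset X$ is a closed subvariety on which $K_X$ or $-K_X$ is big, then $N_X\leq2\dim X-\dim V$. Take for $V$ the image of $\{f\}\times W$, for a point $f\in F$. The map $W\to V$ is finite and pulls $K_X$ back to $K_W$, so the lemma applies with $\dim V=\dim W$.
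\end{proof}

By theorem \ref{invariance}, the same conclusions hold for all Fourier--Mukai partners of $X$.

We have not determined $N_X$ in general. The case of surfaces suggests that $N_X=2\dim X-\kappa(X)$ whenever $K_X$ is semiample. To prove this by the present method, one would have to extend the kernels of section \ref{descent} across the singular fibres of the canonical fibration, and we do not know how to do so. Nor do we know whether theorem \ref{bundle} holds in the presence of symplectic factors of higher dimension.

\begin{thebibliography}{99}

\bibitem{Beauville} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem{Beauville2} A. Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$}, Classification of algebraic and analytic manifolds (Katata, 1982), Progr. Math. \textbf{39}, Birkh\"auser, 1983, 1--26.

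\bibitem{BM} T. Bridgeland and A. Maciocia, \emph{Fourier--Mukai transforms for quotient varieties}, J. Geom. Phys. \textbf{122} (2017), 119--127.

\bibitem{Favero} D. Favero, \emph{Reconstruction and finiteness results for Fourier--Mukai partners}, Adv. Math. \textbf{230} (2012), 1955--1971.

\bibitem{Huybrechts} D. Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem{HT} D. Huybrechts and R. Thomas, \emph{$\mathbb P$-objects and autoequivalences of derived categories}, Math. Res. Lett. \textbf{13} (2006), 87--98.

\bibitem{Kawamata} Y. Kawamata, \emph{$D$-equivalence and $K$-equivalence}, J. Differential Geom. \textbf{61} (2002), 147--171.

\bibitem{Mukai} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem{Ploog} D. Ploog, \emph{Equivariant autoequivalences for finite group actions}, Adv. Math. \textbf{216} (2007), 62--74.

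\bibitem{ST} P. Seidel and R. Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\bibitem{Thomason} R. W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. \textbf{105} (1997), 1--27.

\bibitem{Uehara} H. Uehara, \emph{A trichotomy for the autoequivalence groups on smooth projective surfaces}, Trans. Amer. Math. Soc. \textbf{371} (2019), 3529--3547; arXiv:1704.00292.

\end{thebibliography}
\end{document}
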